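\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Strong existence without Ahlfors-regularity]{Strong existence without Ahlfors-regularity\\ for free discontinuity problems in elasticity}
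\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local minimizers of Griffith-type energies with a non-degenerate, uniformly convex bulk density of $p$-growth have an essentially closed jump set, for every $1<p<\infty$ and in every dimension $N$. The surface density only has to lie between two positive constants. Earlier results of this kind rest on a density lower bound for the crack, which requires an everywhere-regularity estimate for the uncracked problem. We show that such a bound is false in our generality. We replace it by a decay estimate that holds on average over the center of the ball, and we find that the singular points with small crack density form a set of dimension less than $N-2$. The bulk density may depend continuously on the position. With bounded measurable coefficients, strong minimizers may fail to exist, already for quadratic energies in the plane.
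\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture of {\sc Francfort and Marigo} \cite{FM}, the displacement $u$ of a body $\Omega\subset\R^N$ minimizes an energy of the type
\begin{equation}\label{energy}
\int_\Omega f(x,e(u))\dd x+\int_{J_u}\psi(x,u^+,u^-,\nu_u)\dd\HH ,
\end{equation}
where $e(u)$ is the symmetrized gradient and the jump set $J_u$ represents the crack. The direct method produces \emph{weak} minimizers in the space $GSBD^p$, see \cite{DM,CC21,CC20}. Nothing in this construction prevents $J_u$ from being dense. A minimizer is called \emph{strong} if
\begin{equation}\label{closed}
\HH\big(\Omega\cap\overline{J_u}\setminus J_u\big)=0,
\end{equation}
so that the crack can be replaced by a closed set at no cost.

Following {\sc De Giorgi, Carriero, and Leaci} \cite{DCL}, one usually derives \eqref{closed} from the \emph{Ahlfors-regularity} of the crack, that is, from
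\begin{equation}\label{ahlfors}
C_{\rm Ahlf}^{-1}\,r^{N-1}\le \HH\big(J_u\cap B(x,r)\big)\le C_{\rm Ahlf}\,r^{N-1}\qquad\text{for $x\in\overline{J_u}$ and $r\le r_0$.}
\end{equation}
For the Griffith energy this was done in \cite{CFI,CCI,CC19}, and for energies of the full gradient we refer to \cite{FF,LSSV}. {\sc Friedrich, Labourie, and Stinson} \cite{FLS} proved \eqref{ahlfors} and \eqref{closed} for \eqref{energy} when $M^{-1}\le\psi\le M$ and
\begin{equation}\label{dini}
|f(x,\xi)-\C\xi:\xi|\le g(|\xi|^2),\qquad \int_1^\infty s^{-2}g(s)\dd s<\infty,
\end{equation}
with a constant elasticity tensor $\C$ and a nondecreasing function $g$. As they point out in \cite[Remark 2.9]{FLS}, the method needs the energy of uncracked minimizers in $B(x,r)$ to decay like $r^{N-1+\alpha}$ at \emph{every} point. For the standard nonlinear law
\begin{equation}\label{model}
f(\xi)=(\mu+\C\xi:\xi)^{p/2},
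\end{equation}
{\sc Conti, Focardi, and Iurlano} \cite{CFI0} obtained this decay for $N\le3$. Everywhere regularity for \eqref{model} is an open problem for $N\ge 3$; see \cite{ISSV} for its present state and for results with $p$ close to $2$.

Our aim is to prove strong existence without any such decay. Theorem \ref{thm:appl} gives \eqref{closed} for all $N\ge2$ and $1<p<\infty$, all $\psi$ with $M^{-1}\le\psi\le M$, and every $C^2$ density $f(\xi)$ whose Hessian is comparable to $(1+|\xi|^2)^{(p-2)/2}$. This includes \eqref{model} with $\mu>0$, where $\C$ may also be a merely continuous function of $x$. More precisely, by Theorem \ref{thm:main} the points near which $u$ is not regular, but at which the crack has small density, form a set of Hausdorff dimension less than $N-2$. When the decay is available, our estimates also give \eqref{ahlfors} under weaker assumptions than \eqref{dini}: the tensor may vary continuously, and $g(s)=o(s)$ is enough.

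Two counterexamples, stated in Theorem \ref{thm:counter}, delimit these results. First, \eqref{ahlfors} cannot hold with uniform constants for all smooth uniformly convex densities if $N\ge7$. The classical route to \eqref{closed} is therefore not available here. Second, \eqref{closed} fails in every dimension for some quadratic densities with measurable coefficients. The degenerate case $\mu=0$ of \eqref{model} in dimension $N\ge4$ is settled only in part, see Remark \ref{rmk:open}.

The proof has two ingredients. The first is a comparison estimate: in a ball with little crack, $u$ is close to an uncracked minimizer, with an error that is small relative to the \emph{oscillation} of the strain plus the area of the crack. To obtain it, we combine the Korn inequality of {\sc Cagnetti, Chambolle, and Scardia} \cite{CCS} with the Lipschitz truncation of {\sc Acerbi and Fusco} \cite{AF}, choosing the truncation level as in \cite{DSV}. The second ingredient is a counting argument. Uncracked minimizers satisfy a second-order estimate \cite{CFI0}, which does not control the oscillation at a given point, but makes it decay in the sum over a net of smaller balls. We iterate this along the singular points and conclude by an $\eps$-regularity lemma, which uses the normalized excess of {\sc Foss and Mingione} \cite{FoM}. At a singular point the oscillation dominates the error made by freezing $x$. For this reason our dimension bound does not depend on the modulus of continuity of $f$, in contrast to the bound $N-2\alpha$ of {\sc Mingione} \cite{Mi} for elliptic systems with $C^{0,\alpha}$ coefficients. For quasiconvex integrals without cracks, a dimension bound below $N$ was recently proved in \cite{DKMS}.

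Section \ref{sec:main} contains the statements. The regularity theorems are proved in Section \ref{sec:proof}, up to the truncation lemma, which is the subject of Section \ref{sec:approx}. The counterexamples are constructed in Section \ref{sec:counter}, and Appendix \ref{app} collects the estimates for uncracked minimizers.

\section{Main results}\label{sec:main}

\subsection{Notation}
We fix $N\ge2$, an open set $\Omega\subset\R^N$, an exponent $p\in(1,\infty)$, constants $\Lambda,M\ge1$, and $\mu\in\{0,1\}$. We call $N,p,\Lambda,M$ the \emph{data}. Unless we say otherwise, $C$ depends only on the data, and $a\simeq b$ means $C^{-1}a\le b\le Ca$. We write $\MM$ for the symmetric $N\times N$ matrices, $\odot$ for the symmetrized tensor product, $(g)_{x,r}$ for the mean of $g$ on $B(x,r)$, and $\dim$ for the Hausdorff dimension. A negative bound on the dimension means that the set is empty. A \emph{rigid motion} is an affine map $a$ with $e(a)=0$.

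The space $GSBD^p$ consists of the $GSBD$ functions of \cite{DM} with $e(u)\in L^p$ and $\HH(J_u)<\infty$. We recall that $J_u$ is rectifiable, that $e(u)=e(v)$ a.e.\ on $\{u=v\}$, and that gluing two such functions along a sphere gives again such a function.

Let $\cA_\mu$ be the class of all $F\in C^1(\MM)$ which are $C^2$ (away from the origin if $\mu=0$ and $p<2$), satisfy $|F(0)|+|DF(0)|\le\Lambda$, and for which
\begin{equation}\label{elliptic}
\Lambda^{-1}(\mu+|\xi|^2)^{\frac{p-2}2}|\eta|^2\le D^2F(\xi)\eta:\eta\le\Lambda(\mu+|\xi|^2)^{\frac{p-2}2}|\eta|^2 .
\end{equation}
Up to affine terms, this is the class studied in \cite{CFI0}. Any positive value of $\mu$ reduces to $\mu=1$ by a change of $\Lambda$. An \emph{$F$-minimizer} in a ball $B$ is a function $v\in W^{1,p}(B;\R^N)$ that minimizes $\int_BF(e(v))\dd x$ for its own boundary values.

The map $V(\xi):=(\mu+|\xi|^2)^{(p-2)/4}\xi$ is a homeomorphism of $\MM$ with $1+|V(\xi)|^2\simeq1+|\xi|^p$. For $F\in\cA_\mu$ and $\varrho:=(\mu+|\xi|^2+|\eta|^2)^{1/2}>0$ we have the standard estimates (see \cite[Section 2]{CFI0})
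\begin{equation}\label{Vineq}
\begin{gathered}
F(\xi)-F(\eta)-DF(\eta):(\xi-\eta)\simeq\varrho^{p-2}|\xi-\eta|^2\simeq|V(\xi)-V(\eta)|^2,\\
|DF(\xi)-DF(\eta)|\le C\varrho^{p-2}|\xi-\eta|.
\end{gathered}
\end{equation}
Finally, we set $\langle A\rangle:=(\mu+|A|^2)^{1/2}$. A set $\cP\subset\cA_\mu\times\MM$ is \emph{uniformly smooth} if $\langle A\rangle>0$ for all $(F,A)\in\cP$ and
\begin{equation}\label{smooth}
\lim_{s\to0}\ \sup\Big\{\langle A\rangle^{2-p}|D^2F(\xi)-D^2F(A)|\colon\ (F,A)\in\cP,\ |\xi-A|\le s\langle A\rangle\Big\}=0 .
\end{equation}

\subsection{Quasiminimizers and closedness of the crack}
Throughout, $f\colon\Omega\times\MM\to\R$ is a Borel function with
\begin{equation}\label{growth}
\Lambda^{-1}|\xi|^p-\Lambda\le f(x,\xi)\le\Lambda(1+|\xi|^p).
\end{equation}
We use the notion of quasiminimality of \cite[Definition 2.2]{FLS}, with $f$ in place of the quadratic density.

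\begin{definition}[Quasiminimizers]
Let $h\colon(0,\infty)\to[0,\infty]$ be nondecreasing. We call $u\in GSBD^p_{\rm loc}(\Omega)$ a \emph{quasiminimizer} with gauge $h$ if
\begin{equation}\label{quasi}
\int_Bf(y,e(u))\dd y+M^{-1}\HH(J_u\cap B)\le\int_Bf(y,e(v))\dd y+M\HH(J_v\cap B)+h(r)r^{N-1}
\end{equation}
whenever $B=B(x,r)\subset\subset\Omega$, $v\in GSBD^p_{\rm loc}(\Omega)$, and $\{v\ne u\}\subset\subset B$.
\end{definition}

We work under one of two hypotheses.
\begin{enumerate}
\item[(A)] We have $\mu=1$. There are a family $\cF\subset\cA_1$ such that $\cF\times\MM$ is uniformly smooth, and a nondecreasing function $\gamma$ with $\lim_{r\to0}\gamma(r)=0$, with the following properties: $h(r)\le r\gamma(r)$, and for every ball $B(x,r)\subset\Omega$ some $F\in\cF$ satisfies
\[
|f(y,\xi)-F(\xi)|\le\gamma(r)(1+|\xi|^p)\qquad\text{on }B(x,r)\times\MM .
\]
\item[(B)] We have $h\equiv0$ and $f(x,\xi)=F(\xi)$ for some $F\in\cA_\mu$.
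\end{enumerate}
Thus (A) allows a continuous dependence on $x$, while (B) asks for no uniform continuity of $D^2F$.

\begin{theorem}\label{thm:main}
There are $\eps_0,\sigma>0$, depending only on the data, with the following property. Let $u$ be a quasiminimizer and set
\[
K^*:=\Big\{x\in\Omega\colon\ \limsup_{r\to0}r^{1-N}\HH\big(J_u\cap B(x,r)\big)\ge\eps_0\Big\}.
\]
Under {\rm (A)} or {\rm (B)} there is a relatively closed set $\Sigma$ with $J_u\subset\Sigma\subset\Omega$ for which the following holds.
\begin{enumerate}
\item[1)] Under {\rm (A)}, $u$ is locally in $W^{1,p}\cap C^{0,\alpha}$ on $\Omega\setminus\Sigma$ for every $\alpha<1$, and $\dim(\Sigma\setminus K^*)\le N-2-\sigma$.
\item[2)] Under {\rm (B)} with $\mu=1$, $u$ is $C^1$ on $\Omega\setminus\Sigma$, and $\dim(\Sigma\setminus K^*)\le N-2-\sigma$.
\item[3)] Under {\rm (B)} with $\mu=0$, $u$ is $C^1$ on $\Omega\setminus\Sigma$, and $\dim(\Sigma\setminus(K^*\cup\Omega_0))\le N-2-\sigma$, where $\Omega_0$ is the set of $x$ with $\lim_{r\to0}\fint_{B(x,r)}|e(u)|^p\dd y=0$.
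\end{enumerate}
In cases {\rm 1)} and {\rm 2)} we have $\HH(\Sigma\setminus J_u)=0$, and in particular \eqref{closed} holds.
\end{theorem}

We say that a family $\cF\subset\cA_\mu$ has the \emph{decay property} if there are $\alpha\in(0,1]$ and $C_{\cF}\ge1$ such that
\begin{equation}\label{decay}
\int_{B(x,\theta\rho)}|V(e(v))|^2\dd y\le C_{\cF}\,\theta^{N-1+\alpha}\int_{B(x,\rho)}|V(e(v))|^2\dd y
\end{equation}
for all $\theta\in(0,1)$, $F\in\cF$, and all $F$-minimizers $v$ in $B(x,\rho)$. For $p=2$, the quadratic forms in $\cA_\mu$ have this property by the linear theory. If $N\le3$, so does the whole class $\cA_\mu$, see \cite{CFI0} or Remark \ref{rmk:3d}. In the presence of \eqref{decay}, only the behavior of $f$ at large strains matters.

\begin{theorem}\label{thm:ahlfors}
Let $\cF\subset\cA_\mu$ have the decay property. Suppose that for every $\gamma>0$ there are $\ell\ge1$ and $r_1>0$ such that, for every ball $B\subset\Omega$ of radius at most $r_1$, some $F\in\cF$ satisfies
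\begin{equation}\label{close}
|f(y,\xi)-F(\xi)|\le\gamma(\ell+|\xi|^p)\qquad\text{on }B\times\MM .
\end{equation}
Then there are $r_0,\eps_{\rm Ahlf},C_{\rm Ahlf}>0$, independent of $u$ and $h$, such that every quasiminimizer $u$ satisfies \eqref{ahlfors} for all $x\in\overline{J_u}$ and $r\le r_0$ with $B(x,r)\subset\subset\Omega$ and $h(r)\le\eps_{\rm Ahlf}$. If $\lim_{r\to0}h(r)<\eps_{\rm Ahlf}$, then \eqref{closed} holds.
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}.

\subsection{Application to fracture models}
Let $\psi\colon\Omega\times\R^N\times\R^N\times\mathbb S^{N-1}\to[M^{-1},M]$ be a Borel function with $\psi(x,a,b,\nu)=\psi(x,b,a,-\nu)$. A \emph{local minimizer} of \eqref{energy} is a function in $GSBD^p_{\rm loc}(\Omega)$ that is minimal under perturbations with compact support in balls $B\subset\subset\Omega$.

\begin{theorem}[Weak minimizers are strong]\label{thm:appl}
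Let $N\ge2$ and $1<p<\infty$, and let $x\mapsto\C(x)$ be a continuous field of symmetric positive definite tensors on $\MM$. Every local minimizer of \eqref{energy} satisfies \eqref{closed} in each of the following cases.
\begin{enumerate}
\item[1)] $f$ is as in {\rm (A)}; for instance, $f(x,\xi)=(\mu_0+\C(x)\xi:\xi)^{p/2}$ with $\mu_0>0$.
\item[2)] $f(x,\xi)=F(\xi)$ with any $F\in\cA_1$.
\item[3)] $p=2$ or $N\le3$, and $|f(x,\xi)-(\C(x)\xi:\xi)^{p/2}|\le g(|\xi|^p)$, where $g$ is nondecreasing and $g(s)/s\to0$ as $s\to\infty$.
\end{enumerate}
In case {\rm 3)}, the estimate \eqref{ahlfors} holds locally in $\Omega$.
\end{theorem}

\begin{proof}
By the bounds on $\psi$, a local minimizer is a quasiminimizer with $h\equiv0$. The assertions are local, so we may assume that $\C$ is uniformly continuous, bounded, and uniformly positive definite. The functions $F(\xi)=(\mu_0+\C(x)\xi:\xi)^{p/2}$, $x\in\Omega$, belong to $\cA_1$ for a suitable $\Lambda$ and satisfy $|D^3F(\xi)|\le C(1+|\xi|)^{p-3}$ uniformly, which gives \eqref{smooth}. Hence 1) and 2) follow from Theorem \ref{thm:main}. In case 3), for each $\gamma>0$ there is $\ell$ with $g(s)\le\gamma(\ell+s)$ for all $s$. Theorem \ref{thm:ahlfors} then applies to the family of the functions $(\C(x)\xi:\xi)^{p/2}$, which lie in $\cA_0$.
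\end{proof}

Since \eqref{dini} implies $g(s)/s\to0$, case 3) contains \cite[Theorem 2.7]{FLS}. Together with the existence results of \cite{CC21,CC20}, the theorem yields solutions of Dirichlet problems whose crack is essentially closed in $\Omega$.

\begin{theorem}[Counterexamples]\label{thm:counter}
Let $p=2$.
\begin{enumerate}
\item[1)] Let $N\ge7$. There is a smooth $F\ge0$, belonging to $\cA_1$ for some $\Lambda$, with the following property. For every $\eta>0$ there are $r\le\eta$, a smooth function $\psi\colon B(0,2r)\to[1,2]$, and a local minimizer $u$ of $\int F(e(u))\dd x+\int_{J_u}\psi(x)\dd\HH$ in $B(0,2r)$ such that
\[
0\in J_u\qquad\text{and}\qquad\HH\big(J_u\cap B(0,r)\big)\le\eta r^{N-1}.
\]
\item[2)] Let $N\ge2$. There is a Borel field $Q(x,\cdot)$ of quadratic forms with $|\xi|^2\le Q(x,\xi)\le16|\xi|^2$ such that, for all small $\lambda>0$, the problem
\[
\min\Big\{\int_{B(0,1)}Q(x,e(u))\dd x+\HH(J_u)\colon\ u\in GSBD^2(B(0,2)),\ u(x)=\lambda x\text{ for }|x|>1\Big\}
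\]
has solutions, and each of them satisfies $|\overline{J_u}|>0$. The corresponding problem for pairs $(u,K)$, with $K$ closed and $u\in W^{1,2}_{\rm loc}$ outside $K$, has no solution.
\end{enumerate}
\end{theorem}

\begin{remark}[What is not proved]\label{rmk:open}
For the degenerate density $(\C\xi:\xi)^{p/2}$ with $p\ne2$ and $N\ge4$, Theorem \ref{thm:main} only shows that $\HH$-a.e.\ point of $\Omega\cap\overline{J_u}\setminus J_u$ is a point of vanishing strain. We do not know whether \eqref{closed} holds for all $p$ in this case. We also do not know whether \eqref{ahlfors} holds for all $F\in\cA_1$ when $4\le N\le6$. General quasiconvex densities, regularity up to the boundary, and the topological quasiminimizers of \cite{FLS} are not treated here.
\end{remark}

\section{Closedness of the jump set of quasiminimizers}\label{sec:proof}

Let $u$ be a quasiminimizer and $W:=V(e(u))$. We use the energy and the crack density,
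\[
G(x,r):=\int_{B(x,r)}|e(u)|^p\dd y+\HH\big(J_u\cap B(x,r)\big),\qquad j(x,r):=\frac{\HH(J_u\cap B(x,r))}{r^{N-1}},
\]
as well as the excess and the size of the mean strain,
\[
\Phi(x,r):=\frac1{r^N}\Big(\int_{B(x,r)}|W-(W)_{x,r}|^2\dd y+\HH\big(J_u\cap B(x,r)\big)\Big),\qquad m(x,r):=\mu+|(W)_{x,r}|^2 .
\]
A ball $B(x,r)\subset\subset\Omega$ is \emph{admissible} if $r\le1$ and $h(r)\le1$. In such a ball, use \eqref{quasi} in $B(x,s')$ with $v=u\chi_{\Omega\setminus B(x,s)}$, and let $s'\downarrow s$ and then $s\uparrow r$. This gives the first of the bounds
\begin{equation}\label{upper}
G\le C_0r^{N-1},\qquad 1+\Phi+m\simeq1+r^{-N}G\le C/r,\qquad j\le r\Phi ,
\end{equation}
where all quantities are taken at $(x,r)$ and $C_0$ depends on the data. The other two follow from the definitions. For $B(y,\rho)\subset B(x,r)$ we also have
\begin{equation}\label{sub}
\Phi(y,\rho)+|(W)_{y,\rho}-(W)_{x,r}|^2+\big|m(y,\rho)^{1/2}-m(x,r)^{1/2}\big|^2\le C(r/\rho)^N\Phi(x,r).
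\end{equation}

\begin{remark}[Balls without crack]\label{rmk:nocrack}
By \cite[Section 2.9]{AFP}, as $r\to0$, $j(x,r)$ tends to the measure $\omega_{N-1}$ of the unit $(N-1)$-disk at $\HH$-a.e.\ $x\in J_u$, and to $0$ at $\HH$-a.e.\ $x\in\Omega\setminus J_u$. Suppose that $\HH(J_u\cap B)=0$ for an admissible ball $B$; this is the case if $j(x,r)\to0$ at every $x\in B$. Then $u\in W^{1,p}(B;\R^N)$ by Theorem \ref{thm:korn} below. If moreover $\rho^{\alpha-N}G(y,\rho)$ is bounded over all balls in $B$ for some $\alpha\in(0,1]$, then $u\in C^{0,1-\alpha/p}_{\rm loc}(B;\R^N)$ by the Korn--Poincar\'e inequality and Campanato's criterion with affine approximations. By \eqref{upper} we can always take $\alpha=1$, and so $J_u\cap B=\emptyset$.
\end{remark}

\subsection{Comparison with uncracked minimizers}
Given an $F$-minimizer $v$ in $B(x,r/2)$, we write $Z:=V(e(v))$ and measure its distance from $u$ by
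\[
\cD:=\frac1{r^N}\Big(\int_{B(x,r/2)}|W-Z|^2\dd y+\HH\big(J_u\cap B(x,r/2)\big)\Big).
\]

\begin{proposition}[Comparison estimate]\label{prop:comp}
For every $\delta\in(0,1)$ there is $\eps(\delta)>0$, depending on $\delta$ and the data, with the following property. Let $B=B(x,r)$ be admissible with $j(x,r)\le\eps(\delta)$, and let \eqref{close} hold for some $F\in\cA_\mu$, $\gamma\in[0,1]$, and $\ell\ge1$. Then there is an $F$-minimizer $v$ in $B(x,r/2)$ such that
\[
\cD\le\delta\,\Phi(x,r)+C\gamma\big(\ell+m(x,r)+\Phi(x,r)\big)+Ch(r)/r .
\]
\end{proposition}

We postpone the proof to Subsection \ref{sec:comp}. About $v$ we only need the next two lemmas, for which we refer to Appendix \ref{app}.

\begin{lemma}\label{lem:second}
There is $t\in(1,3/2)$, depending on the data, such that for all $F\in\cA_\mu$ and all $F$-minimizers $v$ in $B(x,\rho)$ the function $Z=V(e(v))$ satisfies
\[
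\Big(\fint_{B(x,\rho/4)}|\nabla Z|^{2t}\dd y\Big)^{1/t}\le\frac C{\rho^2}\fint_{B(x,\rho)}|Z-(Z)_{x,\rho}|^2\dd y .
\]
\end{lemma}

\begin{lemma}\label{lem:linear}
There is $C_*$, depending only on the data, with the following property. For every uniformly smooth $\cP$ and every $\theta\in(0,1/8)$ there is $\kappa>0$ such that, if $(F,A)\in\cP$, $v$ is an $F$-minimizer in $B(x,\rho)$, and $\fint_{B(x,\rho)}|Z-V(A)|^2\dd y\le\kappa\langle A\rangle^p$, then
\[
\fint_{B(x,\theta\rho)}|Z-(Z)_{x,\theta\rho}|^2\dd y\le C_*\theta^2\fint_{B(x,\rho)}|Z-V(A)|^2\dd y .
\]
\end{lemma}

To pass between $u$ and $v$, we note that for $B(y,\theta r)\subset B(x,r/2)$ the triangle inequality gives
\begin{equation}\label{transfer}
\begin{gathered}
\Phi(y,\theta r)\le2\theta^{-N}\cD+C\fint_{B(y,\theta r)}|Z-(Z)_{y,\theta r}|^2\dd z,\\
\fint_{B(x,r/2)}|Z-(W)_{x,r}|^2\dd z\le C\big(\Phi(x,r)+\cD\big).
\end{gathered}
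\end{equation}

\subsection{Decay properties of the excess}
The following lemma is our substitute for \eqref{decay}. It requires no smallness of the excess.

\begin{lemma}[Decay on average]\label{lem:average}
There is $\tau\in(0,1/16)$, depending on the data, with the following property. Suppose that $\cD\le\tau^{N+2}\Phi(x,r)$ for some $F\in\cA_\mu$ and some $F$-minimizer in $B(x,r/2)$. If the points of $Y\subset B(x,r/16)$ have mutual distances at least $\tau r/16$, then
\[
\sum_{y\in Y}(\tau r)^N\Phi(y,\tau r)^t\le\tau^{1+t}\,r^N\Phi(x,r)^t .
\]
\end{lemma}

\begin{proof}
By \eqref{transfer} and the inequalities of Poincar\'e and H\"older, each $y\in Y$ satisfies
\[
\Phi(y,\tau r)^t\le C\tau^{2t}\Phi(x,r)^t+C(\tau r)^{2t}\fint_{B(y,\tau r)}|\nabla Z|^{2t}\dd z .
\]
There are at most $C\tau^{-N}$ balls $B(y,\tau r)$. They lie in $B(x,r/8)$, and their overlap is bounded by a dimensional constant. Hence Lemma \ref{lem:second} with $\rho=r/2$ and the second line of \eqref{transfer} give
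\[
\sum_{y\in Y}(\tau r)^N\Phi(y,\tau r)^t\le C\tau^{2t}r^N\Phi(x,r)^t+C(\tau r)^{2t}\int_{B(x,r/8)}|\nabla Z|^{2t}\dd z\le C\tau^{2t}r^N\Phi(x,r)^t .
\]
As $t>1$, we can choose $\tau$ with $C\tau^{2t}\le\tau^{1+t}$.
\end{proof}

Under (A), we call a point \emph{regular} if in some neighborhood of it $u$ has a representative in $W^{1,p}\cap C^{0,\alpha}$ for all $\alpha<1$. Under (B) we ask for a $C^1$ representative instead. The set $\Sigma$ of the remaining points of $\Omega$ is relatively closed and contains $J_u$.

\begin{lemma}[$\eps$-regularity]\label{lem:reg}\leavevmode
\begin{enumerate}
\item[1)] Under {\rm (A)}, there are $\kappa_0,\rho_*\in(0,1)$ such that $x$ is regular as soon as $\Phi(x,r)\le\kappa_0m(x,r)$ for some $r\le\rho_*$ with $B(x,r)\subset\subset\Omega$.
\item[2)] Under {\rm (B)}, $x$ is regular if $\Phi(x,r)\to0$ and $(W)_{x,r}\to W_*$ as $r\to0$, with $m_*:=\mu+|W_*|^2>0$.
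\end{enumerate}
\end{lemma}

\begin{proof}
In case 1), let $\mathcal K:=\MM$ and $\cP:=\cF\times\MM$. In case 2), set $\gamma\equiv0$, let $\mathcal K\subset\MM$ be the closed ball with center $W_*$ and radius $m_*^{1/2}/2$, and let $\cP:=\{F\}\times V^{-1}(\mathcal K)$. This set is uniformly smooth, because $V^{-1}(\mathcal K)$ is compact and avoids the origin if $\mu=0$.

\emph{Step 1 (One step).} We claim that there are $\theta\in(0,1/16)$, $\kappa\in(0,1)$, and $C_1\ge1$ such that
\begin{equation}\label{onestep}
\Phi(y,\theta\rho)\le\tfrac14\Phi(y,\rho)+C_1\gamma(\rho)m(y,\rho)
\end{equation}
for every admissible ball $B(y,\rho)$ with $\Phi(y,\rho)\le\kappa m(y,\rho)$, $\gamma(\rho)\le\kappa$, and $(W)_{y,\rho}\in\mathcal K$.

We omit the arguments $y$ and $\rho$. Let $\theta$ be given, and let $\kappa$ be small depending on $\theta$ and $\cP$. By \eqref{upper} we have $j\le\kappa\rho m\le C\kappa\le\eps(\theta^{N+2})$. Proposition \ref{prop:comp} with $\ell=1$ then provides $v$ with
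\[
\cD\le\theta^{N+2}\Phi+C\gamma m .
\]
Here we used $m\ge1$ in case 1), and $\gamma=h=0$ in case 2). The matrix $A:=V^{-1}((W)_{y,\rho})$ satisfies $\langle A\rangle^p\simeq m$. So, by \eqref{transfer},
\[
\fint_{B(y,\rho/2)}|Z-V(A)|^2\dd z\le C(\Phi+\gamma m)\le C\kappa\langle A\rangle^p .
\]
Thus Lemma \ref{lem:linear} applies with $2\theta$ in place of $\theta$, and \eqref{transfer} yields $\Phi(y,\theta\rho)\le C\theta^2\Phi+C\theta^{-N}\gamma m$. We fix $\theta$ with $C\theta^2\le1/4$ to obtain \eqref{onestep}. By \eqref{sub}, after reducing $\kappa$ we also have $m(y,\theta\rho)\ge m(y,\rho)/2$.

In the next two steps, $y$ is any point of $B(x,r/2)$, $\rho_k:=\theta^kr/2$, $\Phi_k:=\Phi(y,\rho_k)$, and $m_k:=m(y,\rho_k)$.

\emph{Step 2 (Iteration under {\rm (A)}).} Choose $\rho_*$ with $4C_1\gamma(\rho_*)\le\kappa$. If $\kappa_0$ is small, \eqref{sub} gives $\Phi_0\le\kappa m_0$. As long as $\Phi_k\le\kappa m_k$, Step 1 shows that
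\[
\frac{\Phi_{k+1}}{m_{k+1}}\le\frac12\,\frac{\Phi_k}{m_k}+2C_1\gamma(\rho_k)\le\kappa .
\]
So this holds for all $k$, and $\Phi_k/m_k\to0$ uniformly in $y$. By \eqref{sub}, $m_{k+1}/m_k\to1$ uniformly in $y$. Therefore $\rho_k^\alpha(m_k+\Phi_k)$ is bounded, uniformly in $k$ and $y$, for every $\alpha>0$. By \eqref{upper}, $\rho^{\alpha-N}G(y,\rho)$ is then bounded for $y\in B(x,r/2)$ and $\rho\le r/2$. In particular $j(y,\rho)\to0$, and $x$ is regular by Remark \ref{rmk:nocrack}.

\emph{Step 3 (Iteration under {\rm (B)}).} By \eqref{sub}, both $\Phi_0$ and $|(W)_{y,\rho_0}-W_*|$ tend to zero as $r\to0$, uniformly in $y$. For $r$ small, Step 1 and \eqref{sub} then give by induction
\[
\Phi_k\le4^{-k}\Phi_0\le\kappa m_*/4,\qquad|(W)_{y,\rho_k}-W_*|\le|(W)_{y,\rho_0}-W_*|+C\theta^{-N/2}\sum_{i<k}\Phi_i^{1/2}\le m_*^{1/2}/2 .
\]
Indeed, the second bound implies $m_k\ge m_*/4$, so that Step 1 applies at the scale $\rho_k$. By Remark \ref{rmk:nocrack}, $u$ is a Sobolev function near $x$. By Campanato's criterion, $W$ is H\"older continuous there, and so is $e(u)=V^{-1}(W)$. Since $\Delta u=2\dv e(u)-\nabla\tr e(u)$, Schauder theory shows that $u$ is $C^1$ near $x$.
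\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $t$ and $\tau$ be as in Lemmas \ref{lem:second} and \ref{lem:average}, and set
\[
\eps_0:=\eps(\tau^{N+2}/2),\qquad\sigma:=(t-1)/2 .
\]
The sets
\[
S_n:=\big\{x\in\Sigma\colon\ |x|\le n,\ B(x,1/n)\subset\subset\Omega,\ j(x,r)\le\eps_0\text{ for all }r\le1/n\big\}
\]
increase with $n$ and cover $\Sigma\setminus K^*$. It therefore suffices to study $S_n$ for one arbitrarily large $n$.

\emph{Step 1 (Comparison at all scales).} We claim that the hypothesis of Lemma \ref{lem:average} holds for all $x\in S_n$ and $r\le1/n$. Under (B), this is Proposition \ref{prop:comp} with $\gamma=0$. Under (A), $x$ is not regular, so Lemma \ref{lem:reg} gives $1\le m(x,r)\le\kappa_0^{-1}\Phi(x,r)$ once $1/n\le\rho_*$. Hence Proposition \ref{prop:comp} yields
\[
\cD\le\big(\tfrac12\tau^{N+2}+C\kappa_0^{-1}\gamma(1/n)\big)\Phi(x,r),
\]
and the claim follows for $n$ large.

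\emph{Step 2 (Counting).} Let $r_k:=\tau^k/n$, and let $X_k$ be a maximal subset of $S_n$ with mutual distances at least $r_k/16$. It is finite, and the balls $B(x,r_k/16)$, $x\in X_k$, cover $S_n$. We apply Lemma \ref{lem:average} with $Y=X_{k+1}\cap B(x,r_k/16)$ and sum over $x\in X_k$. By induction on $k$, there is a finite constant $C_n$ such that
\[
\sum_{x\in X_k}r_k^N\Phi(x,r_k)^t\le C_nr_k^{1+t}=C_nr_k^{2+2\sigma}\qquad\text{for all }k .
\]
Consequently, $X_k':=\{x\in X_k\colon\Phi(x,r_k)^t>r_k^\sigma\}$ has at most $C_nr_k^{-(N-2-\sigma)}$ elements. The set
\[
T_n:=\bigcap_{l\in\N}\ \bigcup_{k\ge l}\ \bigcup_{x\in X_k'}B(x,r_k/16)
\]
thus satisfies $\dim T_n\le N-2-\sigma$. If this number is negative, $X_k'$ is empty for large $k$, and so is $T_n$.

\emph{Step 3 (The remaining points).} Let $y\in S_n\setminus T_n$. For every large $k$ there is $x\in X_k\setminus X_k'$ with $B(y,r_k/2)\subset B(x,r_k)$. By \eqref{sub}, it follows that $\Phi(y,r)=O(r^{\sigma/t})$ as $r\to0$, and then that $(W)_{y,r}$ converges to some $W_*$. If $\mu=1$, Lemma \ref{lem:reg} shows that $y$ is regular, which contradicts $y\in\Sigma$. Hence $S_n\subset T_n$. If $\mu=0$, the lemma forces $W_*=0$. Since then $|W|^2=|e(u)|^p$, we get $S_n\subset T_n\cup\Omega_0$.

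This proves 1)--3). The last assertion follows because $\HH(K^*\setminus J_u)=0$ by Remark \ref{rmk:nocrack}. \qed

\subsection{Proof of Theorem \ref{thm:ahlfors}}
The upper bound is contained in \eqref{upper}. In this proof $C$ may also depend on $C_\cF$.

\emph{Step 1 (One step).} Let $\theta\in(0,1/2)$, let $\ell$ and $r_1$ correspond to $\gamma=\theta^N$, and set $\eps:=\min\{\eps(\theta^N),\omega_{N-1}/2\}$. Let $B(x,r)$ be admissible with $r\le r_1$ and $j(x,r)\le\eps$, and write $E(r):=r^{1-N}G(x,r)$. Proposition \ref{prop:comp} and \eqref{upper} give $r\cD\le C\theta^N(E(r)+\ell r)+Ch(r)$. By \eqref{decay},
\[
G(x,\theta r)\le Cr^N(1+\cD)+C\int_{B(x,\theta r)}|Z|^2\dd y\le Cr^N(1+\cD)+C\theta^{N-1+\alpha}G(x,r).
\]
Hence $E(\theta r)\le C\theta^\alpha E(r)+C\theta^{1-N}(\ell r+h(r))$. We fix first $\theta$, and then $r_0\le\min\{r_1,1\}$ and $\eps_{\rm Ahlf}\le1$, in such a way that
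\[
E(\theta r)\le\tfrac12E(r)+\tfrac\eps4\qquad\text{if }j(x,r)\le\eps,\quad r\le r_0,\quad h(r)\le\eps_{\rm Ahlf}.
\]

\emph{Step 2 (Iteration).} Let $r\le r_0$ and $h(r)\le\eps_{\rm Ahlf}$. Choose $k_0$ with $2^{-k_0}C_0\le\eps/2$, and suppose that $j(x,r)\le\theta^{k_0(N-1)}\eps$. Then $j(x,\theta^kr)\le\eps$ for $k\le k_0$. If this bound holds for all indices less than some $k>k_0$, Step 1 gives
\[
j(x,\theta^kr)\le E(\theta^kr)\le2^{-k}C_0+\eps/2\le\eps .
\]
So it holds for all $k$. As $\eps<\omega_{N-1}$, this is impossible at the points where $J_u$ has density one. By Remark \ref{rmk:nocrack}, these points are dense in $\Omega\cap\overline{J_u}$. For a general $x\in\Omega\cap\overline{J_u}$, we obtain the lower bound in \eqref{ahlfors} by using a ball $B(x',r/2)\subset B(x,r)$ centered at such a point. Finally, \eqref{closed} follows because $j(x,r)\to0$ for $\HH$-a.e.\ $x\notin J_u$. \qed

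\subsection{Proof of the comparison estimate}\label{sec:comp}
We remove the crack and the large strains at the same time, by means of the following lemma, which is proved in Section \ref{sec:approx}. We set $q:=(1+p)/2$ and abbreviate $B_s:=B(x,s)$.

\begin{lemma}[Truncation]\label{lem:trunc}
There is $\eta_0>0$, depending on $N$ and $p$, with the following property. Let $u\in GSBD^p(B_r)$ and $\lambda>0$ satisfy $\HH(J_u)\le\eta_0r^{N-1}$ and $\int_{B_r}|e(u)|^p\dd y\le\eta_0\lambda^pr^N$. Then there are $w\in W^{1,p}(B_{3r/4};\R^N)$ and an open set $U\subset\R^N$ such that $w=u$ a.e.\ in $B_{3r/4}\setminus U$, $|e(w)|\le C\lambda$ a.e.\ in $B_{3r/4}$, and
\begin{equation}\label{Ubound}
|U|\le C\,\HH(J_u)^{\frac N{N-1}}+C\lambda^{-q}\int_{B_r\cap\{|e(u)|>\lambda\}}|e(u)|^q\dd y .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
We write $\Phi$ and $G$ for $\Phi(x,r)$ and $G(x,r)$, and assume $j(x,r)\le\eps\le\eta_0$.

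\emph{Step 1 (Choice of the level).} Let $\lambda_0^p:=L/r$. By \eqref{upper}, we can choose $L\ge1$, depending on the data, so that $G\le\eta_0\lambda_0^pr^N$ and so that $|\xi|>\lambda_0$ implies $|V(\xi)|\ge2|(W)_{x,r}|$. Since $\lambda_0\ge1$, we then have $|\xi|^p\le C|V(\xi)-(W)_{x,r}|^2$ for $|\xi|>\lambda_0$. With $\lambda_k:=2^k\lambda_0$, summing a geometric series under the integral gives
\[
\sum_{k\ge1}\lambda_k^{p-q}\int_{B_r\cap\{|e(u)|>\lambda_k\}}|e(u)|^q\dd y\le C\int_{B_r\cap\{|e(u)|>\lambda_0\}}|e(u)|^p\dd y\le Cr^N\Phi .
\]
Given $n\in\N$, one of the first $n$ terms is at most $Cr^N\Phi/n$. We apply Lemma \ref{lem:trunc} with the corresponding level $\lambda=\lambda_k$. As $\lambda^p\le2^{np}L/r$ and $\HH(J_u\cap B_r)^{N/(N-1)}\le\eps^{1/(N-1)}r^{N+1}\Phi$, we obtain
\begin{equation}\label{R}
R:=\lambda^p|U|\le C\big(n^{-1}+2^{np}\eps^{\frac1{N-1}}\big)r^N\Phi .
\end{equation}
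Note also that $|U|\le rR$, because $\lambda^p\ge1/r$.

\emph{Step 2 (Construction of the competitor).} By the theorems of Fubini and Lebesgue, there is $s\in(r/2,3r/4)$ such that $\HH(U\cap\partial B_s)\le8|U|/r\le8R$ and $U$ has density zero at $\HH$-a.e.\ point of $\partial B_s\setminus U$. Let $v$ be the $F$-minimizer in $w+W^{1,p}_0(B_s;\R^N)$, extended by $w$ to a function in $W^{1,p}(B_{3r/4};\R^N)$. We set
\[
\tilde v:=v\chi_{B_s}+u\chi_{\Omega\setminus B_s}\in GSBD^p_{\rm loc}(\Omega).
\]
The Sobolev function $v$ has an approximate limit at $\HH$-a.e.\ point, and $\tilde v=v$ a.e.\ in $B_{3r/4}\setminus U$. So $\tilde v$ has an approximate limit at $\HH$-a.e.\ point of $\partial B_s\setminus U$, and $\HH(J_{\tilde v}\cap\overline{B_s})\le8R$. We use \eqref{quasi} in $B_{s'}$ and let $s'\downarrow s$ to find
\begin{equation}\label{tested}
\int_{B_s}f(y,e(u))\dd y+M^{-1}\HH(J_u\cap B_s)\le\int_{B_s}f(y,e(v))\dd y+CR+h(r)r^{N-1}.
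\end{equation}

\emph{Step 3 (Conclusion).} In $B_s\setminus U$ we have $e(u)=e(w)$. In $B_s\cap U$, \eqref{growth} gives $f(y,e(u))\ge f(y,e(w))+\Lambda^{-1}|e(u)|^p-C\lambda^p$. Moreover, by the minimality of $v$,
\[
\int_{B_s}\big(|e(v)|^p+|e(w)|^p\big)\dd y\le C\int_{B_s}(1+|e(w)|^p)\dd y\le C(r^N+G+R).
\]
Inserting these facts and \eqref{close} into \eqref{tested}, we get
\begin{multline*}
\int_{B_s}\big(F(e(w))-F(e(v))\big)\dd y+\Lambda^{-1}\int_{B_s\cap U}|e(u)|^p\dd y+M^{-1}\HH(J_u\cap B_s)\\
\le CR+C\gamma(\ell r^N+G)+h(r)r^{N-1}.
\end{multline*}
By the Euler--Lagrange equation of $v$ and \eqref{Vineq}, the first integral is at least $C^{-1}\int_{B_s}|V(e(w))-Z|^2\dd y$. On the other hand,
\[
\int_{B_s}|W-V(e(w))|^2\dd y\le C\int_{B_s\cap U}|e(u)|^p\dd y+CR .
\]
Altogether, $r^N\cD\le CR+C\gamma(\ell r^N+G)+Ch(r)r^{N-1}$. In view of \eqref{upper} and \eqref{R}, it remains to take first $n$ large and then $\eps$ small.
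\end{proof}

\section{Approximation of functions with a small crack set}\label{sec:approx}

We rely on the following result of \cite[Theorem 4.1]{CCS}, in the form stated in \cite[Theorem 3.3 and Remark 3.4]{CFS}.

\begin{theorem}[Cagnetti, Chambolle, and Scardia]\label{thm:korn}
Let $B$ be a ball, $1<q<\infty$, and $u\in GSBD^q(B)$. There are $z\in W^{1,q}(B;\R^N)$ and a measurable set $\omega\subset B$ such that $z=u$ in $B\setminus\omega$,
\[
|\omega|\le C\,\HH(J_u)^{\frac N{N-1}},\qquad\text{and}\qquad\|e(z)\|_{L^q(B)}\le C\|e(u)\|_{L^q(B)},
\]
where $C$ depends only on $N$ and $q$.
\end{theorem}

We also use an elementary fact (see \cite[Lemma 3.6]{CFS}): if $a$ is affine and $E$ is a subset of a ball $B$ with $|E|\ge c|B|$, then
\begin{equation}\label{affine}
\|a\|_{L^\infty(B)}\le C(N,q,c)\,|B|^{-1/q}\|a\|_{L^q(E)} .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Passing to $y\mapsto r^{-1}u(x+ry)$, we may assume that $B_r$ is the unit ball $B_1$. Let $z$ and $\omega$ be given by Theorem \ref{thm:korn} on $B_1$ with $q=(1+p)/2$. A small constant $\eta>0$, depending on $N$ and $p$, is fixed in Step 2, and $\eta_0$ is chosen afterwards.

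\emph{Step 1 (Bad balls).} We call a ball $B\subset\R^N$ of radius $\rho$ \emph{bad} if
\[
\HH(J_u\cap B)>\eta\rho^{N-1},\quad\text{or}\quad|\omega\cap B|>\eta\rho^N,\quad\text{or}\quad\int_{B\cap B_1\cap\{|e(u)|>\lambda\}}|e(u)|^q\dd y>\lambda^q\rho^N .
\]
Let $U$ be the union of all bad balls. Disjoint balls of the first kind satisfy
\[
\sum\nolimits_i\rho_i^N\le\Big(\sum\nolimits_i\rho_i^{N-1}\Big)^{\frac N{N-1}}\le\big(\HH(J_u)/\eta\big)^{\frac N{N-1}} .
\]
Vitali's covering lemma, applied to each of the three kinds, therefore gives \eqref{Ubound}. In particular, $|U|\le C\eta_0$. No ball centered outside $U$ is bad. So, if $\eta<|B_1|$, Lebesgue's theorem shows that a.e.\ point of $B_1\setminus U$ lies outside $\omega$ and satisfies $|e(u)|\le C\lambda$.

\emph{Step 2 (Whitney covering).} Choose balls $B^i=B(x_i,r_i)$ with $x_i\in U$ and $r_i=\dist(x_i,\R^N\setminus U)/8$, such that the balls $\frac12B^i$ cover $U$ and the balls $\frac1{10}B^i$ are disjoint. If $2B^i$ meets $2B^k$, then $r_i\le2r_k$, and so the balls $2B^i$ have bounded overlap. Let $\zeta_i\in C_c^\infty(B^i)$ form a partition of unity on $U$ with $|\nabla\zeta_i|\le C/r_i$. We only use the set $I$ of indices with $B^i\cap B_{3/4}\ne\emptyset$. For $\eta_0$ small, $2B^i\subset B_1$ for all $i\in I$.

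The ball $9B^i$ is not contained in $U$, so it is not bad. We apply Theorem \ref{thm:korn} in $2B^i$, followed by the Korn--Poincar\'e inequality, and add $\omega\cap2B^i$ to the exceptional set. This gives a rigid motion $a_i$ and a set $\omega_i\subset2B^i$ with $|\omega_i|\le C\eta r_i^N$ such that $u=z$ in $2B^i\setminus\omega_i$ and
\begin{equation}\label{ai}
\|u-a_i\|_{L^q(2B^i\setminus\omega_i)}\le Cr_i\|e(u)\|_{L^q(2B^i)}\le C\lambda r_i^{1+N/q}.
\end{equation}
If $B^i$ meets $B^k$, then $2B^i\cap2B^k$ contains a ball of radius $r_i/2$. We fix $\eta$ so small that $|\omega_i\cup\omega_k|$ is at most half the volume of such a ball. Then \eqref{affine} and \eqref{ai} yield
\begin{equation}\label{aik}
\|a_i-a_k\|_{L^\infty(2B^i)}\le C\lambda r_i\qquad\text{for $i,k\in I$ with }B^i\cap B^k\ne\emptyset .
\end{equation}
Next, let $b_i$ be a rigid motion with $\|z-b_i\|_{L^q(2B^i)}\le Cr_i\|e(z)\|_{L^q(2B^i)}$. Using \eqref{affine} for $a_i-b_i$ with $E=2B^i\setminus\omega_i$, and \eqref{ai}, we obtain
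\begin{equation}\label{zai}
\|z-a_i\|_{L^q(2B^i)}\le Cr_i\big(\|e(u)\|_{L^q(2B^i)}+\|e(z)\|_{L^q(2B^i)}\big).
\end{equation}

\emph{Step 3 (Modified function).} We define
\[
w:=z+\sum_{i\in I}\zeta_i(a_i-z).
\]
By \eqref{zai}, $\int|e(\zeta_i(a_i-z))|^q\dd y\le C\int_{2B^i}(|e(u)|^q+|e(z)|^q)\dd y$. By the bounded overlap and Korn's inequality, the series converges in $W^{1,q}_0(B_1;\R^N)$. Hence $w\in W^{1,q}(B_1;\R^N)$. Almost everywhere in $B_{3/4}\setminus U$ we have $w=z=u$, and so $|e(w)|=|e(u)|\le C\lambda$. In $B_{3/4}\cap U$ we have $w=\sum_{k\in I}\zeta_ka_k$. Therefore, by \eqref{aik},
\[
|e(w)|=\Big|\sum_{k\in I}\nabla\zeta_k\odot(a_k-a_i)\Big|\le C\lambda\qquad\text{in }B^i\cap B_{3/4}.
\]
Since $e(w)$ is bounded in $B_{3/4}$, Korn's inequality shows that $w\in W^{1,p}(B_{3/4};\R^N)$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We use the compactness theorem of {\sc Chambolle and Crismale} \cite[Theorem 1.1]{CC21}. Let $O$ be a bounded open set, and let $\int_O|e(u_n)|^2\dd x+\HH(J_{u_n})$ be bounded. Then, along a subsequence, there is $u\in GSBD^2(O)$ which vanishes on $A:=\{|u_n|\to\infty\}$, such that $u_n\to u$ a.e.\ and $e(u_n)\rightharpoonup e(u)$ in $O\setminus A$, and $\HH(J_u)\le\liminf_n\HH(J_{u_n})$. Applied to open subsets of $O$, the theorem gives the last inequality on each of them.

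\begin{proof}[Proof of Theorem \ref{thm:counter}, 1)]
\emph{Step 1 (A singular uncracked minimizer).} {\sc \v Sver\'ak and Yan} \cite{SY} constructed, for $0\le\epsilon<\sqrt7-2$, a smooth uniformly convex $H\colon\R^{3\times4}\to\R$ with bounded second derivatives, and a nonzero map $w\colon\R^4\to\R^3$, homogeneous of degree $1-\epsilon$, which minimizes $\int H(\nabla w)\dd x$ in a ball around the origin. We take $\epsilon=3/5$. After a dilation and the subtraction of an affine function from $H$, this ball has radius $2$ and $H\ge H(0)=0$.

Write $x=(x',x'',x''')\in\R^4\times\R^3\times\R^{N-7}$. For $\xi\in\MM$, let $P\xi$ be the block formed by the rows $5,6,7$ and the columns $1,\dots,4$. Let $\xi^\perp$ be obtained from $\xi$ by setting this block and its transpose to zero. Define
\[
F(\xi):=H(2P\xi)+|\xi^\perp|^2,\qquad v(x):=(0,w(x'),0).
\]
Then $F\in\cA_1$ for some $\Lambda$. For a test function $\phi=(\phi',\phi'',\phi''')$ in $B(0,2)$ we have
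\[
DF(e(v)):e(\phi)=DH(\nabla w):\nabla_{x'}\phi''+DH(\nabla w):(\nabla_{x''}\phi')^T .
\]
The first term integrates to zero by the equation for $w$, and the second because $w$ does not depend on $x''$. So $v$ is an $F$-minimizer in $B(0,2)$, and $\int_{B(0,r)}|e(v)|^2\dd x=cr^{N-6/5}$ with $c>0$.

\emph{Step 2 (A weighted problem).} For $\beta\ge1$, let $\Psi(x):=\beta(1-|x|)^{1-N}$ if $|x|<1$, and $\Psi:=+\infty$ otherwise. We minimize
\[
\int_{B(0,1)}F(e(u))\dd x+\int_{J_u}\Psi\dd\HH
\]
among all $u\in GSBD^2(B(0,2))$ with $u=v$ outside $B(0,1)$. A minimizer $u$ exists by the compactness theorem. Indeed, $F$ is convex and minimal at $0$, and the surface term equals $\int_0^\infty\HH(J_u\cap\{\Psi>s\})\dd s$, where the sets $\{\Psi>s\}$ are open. Comparison with $v$ gives
\[
\int_{J_u}\Psi\dd\HH\le E_0:=\int_{B(0,1)}F(e(v))\dd x .
\]
If $\HH(J_u)=0$, then $u$ is a Sobolev function, and $u=v$ by strict convexity. By Step 1, this contradicts the upper bound \eqref{upper} at the origin, near which $\Psi$ is bounded. Hence there is a point $x_0\in J_u\cap B(0,1)$.

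\emph{Step 3 (Rescaling).} Let $d:=1-|x_0|$ and $\rho:=c(N)d$, where $c(N)$ is so small that $L\le\Psi\le2L$ on $B(x_0,2\rho)$ for some $L\ge\beta d^{1-N}/2$. Then
\[
\HH\big(J_u\cap B(x_0,\rho)\big)\le E_0/L\le C(N)E_0\beta^{-1}\rho^{N-1}.
\]
Set $r:=\rho/L\le2/\beta$. The function $y\mapsto L^{-1}u(x_0+Ly)$ is a local minimizer in $B(0,2r)$ for the same $F$ and for $\psi(y):=L^{-1}\Psi(x_0+Ly)\in[1,2]$. Its crack density in $B(0,r)$ is at most $C(N)E_0/\beta$. Since $E_0$ does not depend on $\beta$, we conclude by taking $\beta$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}, 2)]
We distribute many small inclusions of the radial type used by {\sc Meyers} \cite{Me}. In this proof $\Omega:=B(0,1)$, $c_N:=\HH(\mathbb S^{N-1})$, and $C$ depends only on $N$.

\emph{Step 1 (One inclusion).} Let $b:=16(N-1)/(4N-7)\in(4,16]$. For a ball $B=B(y,R)$ and $\rho\in(0,R)$, set
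\[
Q_{y,\rho}(x,\xi):=|\xi|^2+(b-1)\chi_{B(y,\rho)}(x)\,(\xi n\cdot n)^2,\qquad n:=\frac{x-y}{|x-y|}.
\]
Suppose that $u\in W^{1,2}(B;\R^N)$ solves the Euler--Lagrange system of $Q_{y,\rho}$ and that
\begin{equation}\label{morrey}
\int_{B(y,r)}|e(u)|^2\dd x\le c_Nr^{N-1}\qquad\text{for all }r\le R .
\end{equation}
We claim that $\int_B\dv u\dd x=0$.

Let $g(r)$ be the mean of $u\cdot n$ on $\partial B(y,r)$. Since $c_Nr^{N-1}g(r)=\int_{B(y,r)}\dv u\dd x$, \eqref{morrey} gives $|g(r)|\le Cr^{1/2}$. The spherical means of $e(u)n\cdot n$ and of $\dv u-e(u)n\cdot n$ are $g'$ and $(N-1)g/r$. Testing the system with fields $\phi(|x-y|)n$, $\phi\in C_c^\infty(0,R)$, we thus obtain
\[
(a\,r^{N-1}g')'=(N-1)r^{N-3}g\quad\text{in }(0,R),\qquad a:=b\chi_{(0,\rho)}+\chi_{[\rho,R)} .
\]
By the choice of $b$, the solutions on $(0,\rho)$ are the linear combinations of $r^{1/4}$ and $r^{7/4-N}$. So $g=0$ on $(0,\rho)$. As $g$ and $ag'$ are continuous, $g=0$ on $(0,R)$, which proves the claim.

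\emph{Step 2 (Stability).} For $B$ and $\rho$ as above and $k\in\N$, there is $\eta(B,\rho,k)>0$ with the following property. Let $Q$ be a field of quadratic forms with $|\xi|^2\le Q\le16|\xi|^2$ that differs from $Q_{y,\rho}$ on a subset of $B$ of measure at most $\eta(B,\rho,k)$. Then every solution $u\in W^{1,2}(B;\R^N)$ of its Euler--Lagrange system with \eqref{morrey} satisfies
\begin{equation}\label{stable}
\Big|\int_B\dv u\dd x\Big|\le|B|/k .
\end{equation}
Otherwise, we find fields converging in measure to $Q_{y,\rho}$ and corresponding solutions violating \eqref{stable}. After subtracting rigid motions, a subsequence of these solutions converges weakly in $W^{1,2}$. The limit solves the system of $Q_{y,\rho}$, satisfies \eqref{morrey}, and has $|\int_B\dv u\dd x|\ge|B|/k$. This contradicts Step 1.

\emph{Step 3 (The coefficients).} Let $\vartheta>0$ be a small constant depending on $N$. We construct by induction finite families $\cB_k$ of disjoint balls, finite unions of balls $I_k$ with $|I_k|\le2^{-k}\vartheta$, and numbers $\eta_k>0$.

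The balls of $\cB_k$ have radius at most $1/k$, are compactly contained in $\Omega\setminus\overline{I_1\cup\dots\cup I_{k-1}}$, and cover $\Omega$ up to a set of measure at most $\vartheta$. This is possible by Vitali's theorem, because $\sum_{i<k}|I_i|<\vartheta$. In each $B\in\cB_k$ we take a concentric ball $B(y_B,\rho_B)$, so small that the union $I_k$ of these balls satisfies
\[
|I_k|\le2^{-k}\min\{\vartheta,\eta_1,\dots,\eta_{k-1}\}.
\]
We then set $\eta_k:=\min_{B\in\cB_k}\eta(B,\rho_B,k)$. The balls $B(y_B,\rho_B)$ of all generations are disjoint. We define $Q:=Q_{y_B,\rho_B}$ in each of them, and $Q(x,\xi):=|\xi|^2$ elsewhere. In a ball $B\in\cB_k$, the field $Q$ differs from $Q_{y_B,\rho_B}$ only on $\bigcup_{i>k}I_i$, a set of measure at most $\eta_k$. So Step 2 applies in $B$.

\emph{Step 4 (Conclusion).} A minimizer $u$ exists by the compactness theorem. Comparison with $x\mapsto\lambda x$ gives
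\begin{equation}\label{small}
\int_\Omega|e(u)|^2\dd x+\HH(J_u)\le C\lambda^2 .
\end{equation}
Cutting out balls shows that \eqref{morrey} holds in every ball contained in $\Omega$. Suppose that the compact set $K:=\overline{J_u}$ has measure zero. Then the balls of $\cB_k$ whose closure meets $K$ have total measure tending to zero. In the other balls of $\cB_k$, $u$ is a Sobolev solution of the Euler--Lagrange system, and \eqref{stable} holds. We sum over these balls, use H\"older's inequality on the rest of $\Omega$, and let $k\to\infty$ to get
\begin{equation}\label{trace1}
\Big|\int_\Omega\tr e(u)\dd x\Big|\le C\vartheta^{1/2}\lambda .
\end{equation}

Now apply Theorem \ref{thm:korn} to $u(x)-\lambda x$ in $B(0,2)$, with $q=2$. For small $\lambda$, \eqref{small} gives $|\omega|\le C\lambda^2$. Since $z$ vanishes a.e.\ outside $\Omega\cup\omega$, Korn's inequality and \eqref{affine} yield $\|z\|_{W^{1,2}}\le C\lambda$. Let $\zeta\in C_c^\infty(B(0,2))$ equal $1$ on $\Omega$. The functions $\dv(\zeta z)$ and $(\tr e(u)-N\lambda)\chi_\Omega$ agree a.e.\ outside $\omega$ and have $L^2$ norm at most $C\lambda$. The first one has integral zero. Therefore
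\[
\Big|\int_\Omega\tr e(u)\dd x-N|\Omega|\lambda\Big|\le C\lambda|\omega|^{1/2}\le C\lambda^2,
\]
which contradicts \eqref{trace1} for small $\vartheta$ and $\lambda$.

Finally, suppose that $(u,K)$ is a minimizing pair, with $K\subset\overline\Omega$ closed and $\HH(K)$ as the surface energy. Then $|K|=0$, and by slicing $u\in GSBD^2(B(0,2))$ with $\HH(J_u\setminus K)=0$. All competitors used in this step are admissible pairs, so we reach the same contradiction.
\end{proof}

\appendix

\section{Estimates for uncracked minimizers}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:second}]
This is due to {\sc Conti, Focardi, and Iurlano}. Subtracting an affine function from $F$ does not change its minimizers. So \cite[Propositions 3.1 and 3.3]{CFI0}, with vanishing lower-order term, show that $Z\in W^{1,2}_{\rm loc}$ and
\[
\int_{B(y,s)}|\nabla Z|^2\dd z\le\frac C{s^2}\int_{B(y,2s)}|Z-(Z)_{y,2s}|^2\dd z\qquad\text{for }B(y,2s)\subset B(x,\rho).
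\]
The Sobolev--Poincar\'e inequality turns this into a reverse H\"older inequality for $|\nabla Z|$. By Gehring's lemma, as in \cite[Proposition 4.1]{CFI0}, there is $t\in(1,3/2)$ with
\[
\Big(\fint_{B(x,\rho/4)}|\nabla Z|^{2t}\dd z\Big)^{1/t}\le C\fint_{B(x,\rho/2)}|\nabla Z|^2\dd z .
\]
The two inequalities give the lemma.
\end{proof}

\begin{remark}\label{rmk:3d}
If $N\le3$, then $W^{1,2t}$ embeds into $L^s$ for some $s\in(2N,\infty)$. Lemma \ref{lem:second} and H\"older's inequality then give \eqref{decay} for all $F\in\cA_\mu$, with $\alpha=1-2N/s$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
This is the classical blow-up argument, which we include because we need it uniformly on $\cP$. We may take $B(x,\rho)=B(0,1)$. If the statement fails for some $\cP$ and $\theta$, there are counterexamples $F_n,A_n,v_n$ with $\kappa=1/n$. With $a_n:=\langle A_n\rangle$, we replace them by $a_n^{-p}F_n(a_n\,\cdot)$, $A_n/a_n$, and $v_n/a_n$. We also replace $\mu$ by $\mu_n:=\mu/a_n^2$, and $V$ by the corresponding map $V_n$. The estimates \eqref{elliptic}, \eqref{Vineq}, and Lemma \ref{lem:second} are invariant under this change, and now $\mu_n+|A_n|^2=1$.

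Along a subsequence, $A_n\to A$ and $D^2F_n(A_n)\to\mathbb B$, where $\Lambda^{-1}\le\mathbb B\le\Lambda$. Moreover, $DV_n(A_n)\to\mathbb L:={\rm Id}+\frac{p-2}2A\otimes A$, whose eigenvalues lie between $1$ and $p/2$. Set
\[
\eps_n^2:=\fint_{B(0,1)}|V_n(e(v_n))-V_n(A_n)|^2\dd y\in(0,1/n]
\]
and
\[
Y_n:=\frac{V_n(e(v_n))-V_n(A_n)}{\eps_n},\qquad E_n:=\frac{e(v_n)-A_n}{\eps_n},\qquad S_n:=\frac{DF_n(e(v_n))-DF_n(A_n)}{\eps_n}.
\]
By Lemma \ref{lem:second}, a subsequence of $(Y_n)$ converges to some $Y$ in $L^2(B(0,1/4))$ and almost everywhere, with $\|Y\|_{L^2}\le C$. Distinguishing the cases $|e(v_n)-A_n|\le1$ and $|e(v_n)-A_n|>1$ in \eqref{Vineq}, we find
\[
|E_n|+|S_n|\le C\big(|Y_n|+\eps_n|Y_n|^2\big).
\]
In particular, $(E_n)$ is bounded at almost every point. Taylor's formula and \eqref{smooth} give $E_n\to E:=\mathbb L^{-1}Y$ and $S_n\to\mathbb BE$ almost everywhere. By the last display, these convergences also hold in $L^1(B(0,1/4))$.

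Each $E_n$ is a symmetrized gradient and $\dv S_n=0$. Hence $E\in L^2$ satisfies the Saint-Venant conditions, so that $E=e(\phi)$ for some $\phi\in W^{1,2}$, and $\dv(\mathbb Be(\phi))=0$. Korn's inequality and the interior estimates for systems with constant coefficients give $|\nabla Y|\le C|\nabla E|\le C$ in $B(0,1/8)$. Thus
\[
\lim_{n\to\infty}\fint_{B(0,\theta)}|Y_n-(Y_n)_{0,\theta}|^2\dd y\le C\theta^2,
\]
with $C$ depending only on the data. This is a contradiction if $C_*>C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi, N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, L.~Scardia, \emph{Korn and Poincar\'e-Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022), 1179--1216.

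\bibitem{CCI} A.~Chambolle, S.~Conti, F.~Iurlano, \emph{Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy}, J. Math. Pures Appl. 128 (2019), 119--139.

\bibitem{CC19} A.~Chambolle, V.~Crismale, \emph{Existence of strong solutions to the Dirichlet problem for the Griffith energy}, Calc. Var. Partial Differential Equations 58 (2019), no.~136.

\bibitem{CC21} A.~Chambolle, V.~Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. 23 (2021), 701--719.

\bibitem{CC20} A.~Chambolle, V.~Crismale, \emph{Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities}, arXiv:2006.00480.

\bibitem{CFI} S.~Conti, M.~Focardi, F.~Iurlano, \emph{Existence of strong minimizers for the Griffith static fracture model in dimension two}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 455--474.

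\bibitem{CFI0} S.~Conti, M.~Focardi, F.~Iurlano, \emph{A note on the Hausdorff dimension of the singular set of solutions to elasticity type systems}, Commun. Contemp. Math. 21 (2019); arXiv:1804.09945.

\bibitem{CFS} V.~Crismale, M.~Friedrich, F.~Solombrino, \emph{Integral representation for energies in linear elasticity with surface discontinuities}, arXiv:2005.06866.

\bibitem{DM} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013), 1943--1997.

\bibitem{DKMS} C.~De Filippis, J.~Kristensen, G.~Mingione, A.~Strong, \emph{The singular set of minima of multiple integrals}, arXiv:2609.11546.

\bibitem{DCL} E.~De Giorgi, M.~Carriero, A.~Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Rational Mech. Anal. 108 (1989), 195--218.

\bibitem{DSV} L.~Diening, B.~Stroffolini, A.~Verde, \emph{The $\varphi$-harmonic approximation and the regularity of $\varphi$-harmonic maps}, J. Differential Equations 253 (2012), 1943--1958.

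\bibitem{FF} I.~Fonseca, N.~Fusco, \emph{Regularity results for anisotropic image segmentation models}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 463--499.

\bibitem{FoM} M.~Foss, G.~Mingione, \emph{Partial continuity for elliptic problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 471--503.

\bibitem{FM} G.~A.~Francfort, J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998), 1319--1342.

\bibitem{FLS} M.~Friedrich, C.~Labourie, K.~Stinson, \emph{Strong existence for free discontinuity problems in linear elasticity}, arXiv:2402.09396.

\bibitem{ISSV} F.~Iandoli, B.~Sciunzi, G.~Spadaro, D.~Vuono, \emph{Sobolev regularity and Calder\'on--Zygmund estimates for the symmetric $p$-Laplace system}, arXiv:2612.30326.

\bibitem{LSSV} C.~Leone, G.~Scilla, F.~Solombrino, A.~Verde, \emph{Strong existence for free-discontinuity problems with non-standard growth}, arXiv:2405.06625.

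\bibitem{Me} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{Mi} G.~Mingione, \emph{The singular set of solutions to non-differentiable elliptic systems}, Arch. Ration. Mech. Anal. 166 (2003), 287--301.

\bibitem{SY} V.~\v Sver\'ak, X.~Yan, \emph{Non-Lipschitz minimizers of smooth uniformly convex functionals}, Proc. Natl. Acad. Sci. USA 99 (2002), 15269--15276.

\end{thebibliography}

\end{document}
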